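\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\curl}{\mathrm{curl}}
\newcommand{\curlop}{\nabla\times}
\newcommand{\weakto}{\rightharpoonup}

\begin{document}

\title[A max-min proof for the critical curl-curl problem]
{The Brezis-Nirenberg problem for the curl-curl operator via a max-min principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
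We give a short proof of Mederski's results on ground states and bound states of
$\curlop(\curlop E)+\la E=|E|^{p-2}E$ in a bounded Lipschitz domain
$\Om\subset\R^3$ with perfectly conducting boundary, where $\la\le0$ and $p$ may
be critical. The problem is treated like a linear eigenvalue problem, by means of
a Rayleigh quotient, one step of inverse iteration and the Borsuk-Ulam theorem.
One argument gives existence and multiplicity, with or without cylindrical
symmetry. We also show that one assertion of the original theorem, a comparison
of symmetric ground state levels, fails in a hollow cylinder. We prove it for
$p=6$ in all symmetric domains meeting the axis, the only case in which the
symmetric problem lacks compactness.
\end{abstract}

\maketitle

{\bf MSC 2020:} Primary: 35Q60; Secondary: 35J20, 58E05, 35B33

{\bf Key words:} time-harmonic Maxwell equations, ground state, critical exponent,
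Rayleigh quotient, inverse iteration, Borsuk-Ulam theorem.

\section{Introduction}

The profile $E$ of a time-harmonic electric field in an isotropic medium $\Om$
with a power-type polarisation, enclosed by a perfect conductor, satisfies
\begin{equation}\label{eq:main}
\curlop(\curlop E)+\la E=|E|^{p-2}E\quad\text{in }\Om,\qquad
\mathbf n\times E=0\quad\text{on }\partial\Om .
\end{equation}
Here $\mathbf n$ is the outer normal and $-\la\ge0$ is proportional to the square
of the frequency. For $p=6$ this is an analogue of the problem of Brezis and
Nirenberg \cite{BN}. The energy
\[
J_\la(E)=\frac12\int_\Om\big(|\curlop E|^2+\la|E|^2\big)\,dx-\frac1p\int_\Om|E|^p\,dx
\]
is strongly indefinite, and there are two sources of noncompactness:
divergence-free fields may concentrate, and curl-free fields may also oscillate.

The subcritical problem was solved by Bartsch and Mederski \cite{BM1,BM2} on the
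Nehari-Pankov manifold \cite{Pankov,SzW}; see Mandel \cite{Mandel} for a dual
approach. The critical case was taken up by Mederski \cite{M}. His main result
\cite[Theorem 2.3]{M} gives cylindrically symmetric ground states and bound states
and describes the ground state level as a function of $\la$; for scalar
counterparts see \cite{CFS,CPS}. Without symmetry, \cite[Theorem 2.2]{M} gives a
minimizing Palais-Smale sequence with a nonzero weak limit. The proofs use an
abstract theory with ten hypotheses, in which $J_\la$ is compared with a second
functional on a second Nehari-Pankov manifold. Mederski and Szulkin \cite{MS1}
later found solutions without symmetry, for $p=6$ and convex or $\cC^{1,1}$
domains. Their additional tool is a concentration-compactness theorem, which
yields a.e.\ convergence of the curl-free parts. It also underlies the direct
minimization in $\R^3$ carried out in \cite{MS2}.

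We show that none of this theory is needed for the two theorems of \cite{M}. We
maximize the quotient $\int_\Om(|\curlop E|^2+\la|E|^2)\,dx/|E|_p^2$ along the
nonpositive directions of its numerator and obtain a function $R$ on the positive
space. The proof then has three steps.
\begin{itemize}
\item One convexity inequality identifies the maximizers with the points of the
Nehari-Pankov manifold, up to scaling, and shows that a step $T$ of inverse
iteration lowers $R$.
\item Compactness follows by comparing each maximizer with one competitor, in
which the nonpositive component is replaced by its weak limit. Only weak
convergence of the curl-free parts is used.
\item Courant's max-min formula, with odd maps in place of linear constraints,
gives fixed points of $T$. These are the solutions, and the first one is a ground
state.
\end{itemize}
The dependence on $\la$ is read off from the quotient, which is affine in $\la$.
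We never differentiate $R$. We use no comparison functional, Ekeland principle,
deformation lemma, genus, concentration-compactness or weak-to-weak$^*$ continuity
of $J_\la'$. The argument also gives ground states and bound states without
symmetry in all the domains admitted in \cite{M}. It does not recover the
criterion $c_\la<c_0$ for nonsymmetric ground states given in \cite{MS1}.

Several ingredients have earlier sources. For $\la=0$ the function $R$ is the
Sobolev-curl quotient of \cite{MS1}, and maximizing over the negative space is a
standard reduction; see \cite{SzW}, and \cite{SX} for a critical Dirac equation.
The use of an iteration instead of a flow in Lusternik-Schnirelmann theory is due
to Coffman \cite{C1,C2}, who built on work of Nehari and treated compact positive
definite problems. An inverse iteration which lowers a Sobolev-curl quotient in
$\R^3$ appears in \cite{M2}. The splitting in Lemma \ref{lem:compact} is an
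elementary relative of the Brezis-Lieb lemma \cite{BL}, and the estimate
\eqref{eq:upper} on eigenspaces is that of \cite{CFS,M}.

The results are stated in Section \ref{sec:results}, together with a necessary
correction to \cite[Theorem 2.3]{M}. Section \ref{sec:theory} contains the three
steps above, and the theorems are deduced in Section \ref{sec:proofs}. Section
\ref{sec:example}, on which the proofs do not depend, gives the counterexample
that forces the correction.

\section{Statement of results}\label{sec:results}

Let $\Om\subset\R^3$ be a bounded Lipschitz domain, of measure $|\Om|$, and let
$|\cdot|_t$ be the norm of $L^t=L^t(\Om,\R^3)$. We write $W^t_0(\curl;\Om)$ for the
completion of $\cC_0^\infty(\Om,\R^3)$ in the norm $(|E|_t^2+|\curlop E|_2^2)^{1/2}$,
and $H_0(\curl;\Om)$ if $t=2$. Let $\cV$ consist of the fields in $H_0(\curl;\Om)$
which are $L^2$-orthogonal to all curl-free fields in $\cC_0^\infty(\Om,\R^3)$. As
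in \cite{M}, the standing hypothesis is
\begin{itemize}
\item[$(V)$] $2<p\le6$ and the embedding $\cV\subset L^p$ holds and is continuous.
\end{itemize}
Put $X=W_0^p(\curl;\Om)$ and $\cW=\{w\in X:\curlop w=0\}$. We take two facts from
the linear theory; see \cite[Theorem 2.8]{ABDG}, \cite[Theorem 4.21]{KH} and
\cite{BM2}. First, $\cV$ is a Hilbert space with the norm $\|v\|=|\curlop v|_2$ and
embeds compactly into $L^2$. Second, $X=\cV\oplus\cW$, the summands being
$L^2$-orthogonal. We set
\[
S=\inf_{v\in\cV\setminus\{0\}}\frac{\|v\|^2}{|v|_p^2},\qquad
\kappa=|\Om|^{\frac{p-2}{p}},\qquad\text{so that }\ |E|_2^2\le\kappa|E|_p^2 .
\]

Let $0<\la_1\le\la_2\le\dots$ be the eigenvalues of the curl-curl operator in
$\cV$, repeated according to multiplicity, and let $\la_0=0$. Each $\la\le0$ lies in
exactly one interval $I_\nu=(-\la_\nu,-\la_{\nu-1}]$, $\nu\ge1$. If $Z$ is the sum
of $\cW$ and the eigenspaces of $\la_1,\dots,\la_{\nu-1}$, then the
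{\em Nehari-Pankov manifold} and the ground state level are
\begin{equation}\label{eq:N}
\cN_\la=\{E\in X\setminus Z:\ J_\la'(E)|_{\R E\oplus Z}=0\},\qquad
c_\la=\inf_{\cN_\la}J_\la .
\end{equation}
A {\em ground state} is a critical point $E\in\cN_\la$ with $J_\la(E)=c_\la$.

\begin{Th}\label{th:1}
Assume $(V)$ and let $\la\in I_\nu$. Then $c_\la>0$, and:\\
a) If $\la<-\la_\nu+S/\kappa$, then $c_\la<c_0$ and \eqref{eq:main} has a ground
state.\\
b) The level $c_\la$ is continuous and non-decreasing on $I_\nu$ and tends to $0$ as
$\la\downarrow-\la_\nu$. If $c_{\mu_1}=c_{\mu_2}$ with $\mu_1<\mu_2$ in $I_\nu$, then
it is attained for no $\la\in(\mu_1,\mu_2]$.\\
c) Problem \eqref{eq:main} has at least $\sharp\{k:0<\la+\la_k<S/\kappa\}$ pairs
$\pm E$ of nontrivial solutions.
\end{Th}

This contains \cite[Theorem 2.2]{M}, since the Palais-Smale sequence asserted
there may be taken constant.

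Now let $\Om$ be invariant under $G=\mathcal O(2)\times1$, and let $X^{cyl}$ be the
space of all $E\in X$ of the form
\begin{equation}\label{eq:sym}
E(x)=u(r,x_3)\,(-x_2,x_1,0),\qquad r=\sqrt{x_1^2+x_2^2}.
\end{equation}
Integration in the angular variable gives $\int_\Om\langle E,\nabla\xi\rangle\,dx=0$
for all $\xi\in\cC^\infty(\R^3)$, so $X^{cyl}$ is a closed subspace of $\cV$. It is
the fixed point space of the action $(g*E)(x)=\det(g)\,gE(g^{-1}x)$ of $G$, which
preserves $J_\la$. Hence $J_\la'(E)F=J_\la'(E)\int_Gg*F\,dg$ for $E\in X^{cyl}$ and
$F\in X$, and critical points of $J_\la|_{X^{cyl}}$ solve \eqref{eq:main};
cf.\ \cite{ABDF,BM1}. Replacing $X,\cV,\cW$ by $X^{cyl},X^{cyl},\{0\}$ above, we
define $\la_k^{cyl}$, $I_\nu^{cyl}$, $\cN_\la^{cyl}$, $c_\la^{cyl}$ and
{\em symmetric ground states}. The main result is the following.

\begin{Th}\label{th:2}
Assume $(V)$, let $\Om$ be $G$-invariant and let $I_\nu^{cyl}\ne\emptyset$. Then
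$c_\la^{cyl}>0$ on $I_\nu^{cyl}$, and there is $\eps_\nu\in[S/\kappa,\la_\nu^{cyl}]$
such that, with $\la_*=-\la_\nu^{cyl}+\eps_\nu$:\\
a) For $\la\in(-\la_\nu^{cyl},\la_*)$ we have $c_\la^{cyl}<c_0^{cyl}$, and
\eqref{eq:main} has a symmetric ground state.\\
b) If $p=6$ and $\Om$ meets the $x_3$-axis, or if $\nu=1$, then
\begin{equation}\label{eq:comp}
c_\la^{cyl}\le c_0^{cyl}\quad\text{for all }\la\in I_\nu^{cyl}.
\end{equation}
Whenever \eqref{eq:comp} holds and $\la_*<-\la_{\nu-1}^{cyl}$, the level
$c_\la^{cyl}$ equals $c_0^{cyl}$ on $[\la_*,-\la_{\nu-1}^{cyl}]$ and is not attained
on $(\la_*,-\la_{\nu-1}^{cyl}]$.\\
c) The level $c_\la^{cyl}$ is continuous on $I_\nu^{cyl}$, is strictly increasing on
$I_\nu^{cyl}\cap(-\infty,\la_*]$, and tends to $0$ as $\la\downarrow-\la_\nu^{cyl}$.\\
d) For $\la\in I_\nu^{cyl}$, problem \eqref{eq:main} has at least
$\tilde m(\la)=\sharp\{k:0<\la+\la_k^{cyl}<S/\kappa\}$ pairs $\pm E$ of nontrivial
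solutions of the form \eqref{eq:sym}. Let $I=I_\nu^{cyl}\cap(-\infty,\la_*)$. If
$\mu_n\to\mu_0$ in $I$ and $E_n$ is a symmetric ground state of $J_{\mu_n}$, then a
subsequence of $(E_n)$ converges in $X$ to a symmetric ground state of $J_{\mu_0}$.
In particular, for each $\la\in I$ the symmetric ground states form a compact set.
\end{Th}

\begin{Rem}\label{rem:correction}
This is \cite[Theorem 2.3]{M}, except that there the last sentence of b) is
asserted without condition \eqref{eq:comp}, an inequality which the proof in
\cite{M} uses without justification. Parts a) and b) as stated in \cite{M} imply
\eqref{eq:comp}, at the right endpoint by continuity. Thus Theorem \ref{th:2}
yields the original statement for every $\Om$, $p$ and $\nu$ for which that
statement is true. It is not always true: by Proposition \ref{prop:example},
\eqref{eq:comp} fails in a hollow cylinder for each $p\in(2,6]$ and suitable $\nu$.
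Moreover, non-attainment can occur only if $p=6$ and $\Om$ meets the axis (Remark
\ref{rem:compact}), and in this case b) is unconditional.
\end{Rem}

\section{Critical point theory for the Rayleigh quotient}\label{sec:theory}

We treat both problems at once. Let $(H,W)$ be $(\cV,\cW)$ or $(X^{cyl},\{0\})$, and
in the second case omit the superscript $cyl$. Put $Y=H\oplus W$ and
\[
S_H=\inf_{v\in H\setminus\{0\}}\|v\|^2/|v|_p^2\ \ge S.
\]
Let $(e_k)$ be an $L^2$-orthonormal system of eigenfields in $H$ corresponding to
$(\la_k)$. Fix $\la\in I_\nu$ and let
\[
Q(E,F)=\int_\Om\big(\langle\curlop E,\curlop F\rangle+\la\langle E,F\rangle\big)\,dx,
\qquad Q(E)=Q(E,E).
\]
Then $Y=H^+\oplus Z$, where $H^+$ is the closed span of $e_\nu,e_{\nu+1},\dots$ in
$H$ and $Z=\mathrm{span}\{e_1,\dots,e_{\nu-1}\}\oplus W$. This sum is
$Q$-orthogonal, and $E^+$ denotes the component of $E$ in $H^+$. We have
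\begin{equation}\label{eq:signs}
(1+\la/\la_\nu)\|v\|^2\le Q(v)\le\|v\|^2\quad\text{on }H^+,\qquad
Q\le0\quad\text{on }Z .
\end{equation}
The space $Z$ is closed in $L^p$. On it $Q$ is concave and $L^p$-continuous, hence
weakly upper semicontinuous. For $E\in Y\setminus\{0\}$ and
$v\in H^+\setminus\{0\}$ define
\[
q(E)=\frac{Q(E)}{|E|_p^2},\qquad R(v)=\sup_{z\in Z}q(v+z),\qquad
\sigma_\la=\inf_{H^+\setminus\{0\}}R .
\]
Taking $z=0$ we see that
\begin{equation}\label{eq:lower}
\sigma_\la\ge(1+\la/\la_\nu)S_H>0 .
\end{equation}
Let $f(E)=q(E)|E|_p^{2-p}|E|^{p-2}E$. By differentiation, a maximizer $E$ of $q$ on
$v+Z$ satisfies
\begin{equation}\label{eq:stat}
q(E)>0\qquad\text{and}\qquad
Q(E,\zeta)=\int_\Om\langle f(E),\zeta\rangle\,dx\quad\text{for all }\zeta\in Z .
\end{equation}

\begin{Lem}\label{lem:key}
Let $E=v+z\in H^+\oplus Z$ satisfy \eqref{eq:stat}, and define $u\in H^+$ by
\begin{equation}\label{eq:T}
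Q(u,h)=\int_\Om\langle f(E),h\rangle\,dx\quad\text{for all }h\in H^+ .
\end{equation}
Then for all $F\in Y$, with strict inequality unless $F=E$,
\begin{equation}\label{eq:key}
Q(F)-q(E)|F|_p^2\le Q(F^+-u)-Q(v-u).
\end{equation}
\end{Lem}

\begin{proof}
The field $E^*=u+z$ satisfies $Q(E^*,\cdot)=\int_\Om\langle f(E),\cdot\rangle\,dx$
on all of $Y$. Thus $2Q(E^*,\cdot)$ is the derivative at $E$ of the strictly convex
function $q(E)|\cdot|_p^2$, whose value at $E$ is $Q(E)$. For $F\ne E$ this gives
\[
Q(F)-q(E)|F|_p^2<Q(F)-Q(E)-2Q(E^*,F-E)=Q(F-E^*)-Q(E-E^*).
\]
Finally $E-E^*=v-u$, and $Q(F-E^*)\le Q(F^+-u)$ by \eqref{eq:signs}.
\end{proof}

\begin{Lem}\label{lem:T}
For $v\in H^+\setminus\{0\}$, exactly one $E=M(v)\in v+Z$ satisfies
\eqref{eq:stat}, and $q(M(v))=R(v)$. Let $Tv$ be the corresponding solution $u$ of
\eqref{eq:T}. Then $R$ and $T$ are continuous, $Tv\ne0$, and
\begin{equation}\label{eq:descent}
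0\le\frac{Q(Tv-v)}{Q(Tv)}\le\frac{R(v)}{R(Tv)}-1 .
\end{equation}
\end{Lem}

\begin{proof}
By \eqref{eq:key} with $F^+=v$, a solution of \eqref{eq:stat} in $v+Z$ is the
unique maximizer of $q$ on $v+Z$.

Existence and continuity are proved together. Let $v_n\to v$ in $H^+$ and let
$E_n\in v_n+Z$ satisfy $\liminf q(E_n)\ge R(v)$. As $Q(E_n)\le Q(v_n)$ and $R(v)>0$,
the sequence $(E_n)$ is bounded in $L^p$. Along a subsequence,
$E_n\weakto E\in v+Z$ in $L^p$ and $|E_n|_p\to\ell\ge|E|_p>0$. Then
\[
R(v)\ell^2\le\limsup Q(E_n)\le Q(E)\le R(v)|E|_p^2 .
\]
Hence $q(E)=R(v)<\infty$ and $\ell=|E|_p$, so $E_n\to E$ in $L^p$ by uniform
convexity. A maximizing sequence with $v_n=v$ now gives the existence of $M(v)$.
The choice $E_n=M(v_n)$ is also allowed, because
$R(v_n)\ge q(v_n+M(v)-v)\to R(v)$. So $M$ is continuous into $L^p$, and therefore
$R$ and $T$ are continuous.

Let $u=Tv$. Taking $F=0$ in \eqref{eq:key} gives $Q(u)>0$. Taking $F=M(u)$ gives
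$Q(v-u)\le(R(v)-R(u))|F|_p^2$, and $|F|_p^2=Q(F)/R(u)\le Q(u)/R(u)$.
\end{proof}

Clearly $R(tv)=R(v)$, $M(tv)=tM(v)$ and $T(tv)=tTv$ for real $t\ne0$. For $E\ne0$
the equation $J_\la'(E)E=0$ means that $q(E)=|E|_p^{p-2}$, that is,
$f(E)=|E|^{p-2}E$. Comparing \eqref{eq:N} with \eqref{eq:stat}, we find
\[
\cN_\la=\{M(v):\ v\in H^+\setminus\{0\},\ |M(v)|_p^{p-2}=R(v)\}.
\]
So the lines through $0$ in $H^+$ correspond bijectively to the pairs
$\pm E\in\cN_\la$. For $E=M(v)\in\cN_\la$ and $F\in Y$ we have
\begin{equation}\label{eq:dict}
J_\la(E)=\Big(\frac12-\frac1p\Big)R(v)^{\frac p{p-2}},\qquad
J_\la'(E)F=Q(v-Tv,F^+).
\end{equation}
In particular, $E$ is a critical point if and only if $Tv=v$, and
\begin{equation}\label{eq:level}
c_\la=\Big(\frac12-\frac1p\Big)\sigma_\la^{\frac p{p-2}},
\end{equation}
where $c_\la$ is attained if and only if $\sigma_\la$ is.

\begin{Lem}\label{lem:compact}
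Let $v_n\in H^+$ and $Q(v_n)=1$. If $R(v_n)$ and $R(Tv_n)$ have the same limit
$s<S_H$, then a subsequence of $(v_n)$ converges in $H^+$ to a fixed point of $T$.
\end{Lem}

\begin{proof}
We have $s>0$ by \eqref{eq:lower}. Since $Q(Tv_n)\le2+2Q(Tv_n-v_n)$, it follows from
\eqref{eq:descent} that $Tv_n-v_n\to0$. The fields $E_n=M(v_n)=v_n+z_n$ are bounded
in $L^p$, because $R(v_n)|E_n|_p^2=Q(E_n)\le1$. Along a subsequence, $v_n\weakto v$
in $H^+$, $z_n\weakto z\in Z$ in $L^p$, and $h_n=v_n-v$ satisfies $|h_n|_p\to\rho$
for some $\rho\ge0$. Put $E=v+z$ and let $\chi_n$ be the characteristic function of
$\{|h_n|>1\}$. By the compact embedding into $L^2$,
\begin{equation}\label{eq:split}
\int_\Om\chi_n\,dx+|(1-\chi_n)h_n|_p^p\le|h_n|_2^2\to0 .
\end{equation}
Hence $v_n+z=(1-\chi_n)E+\chi_nh_n+o(1)$ in $L^p$, and so
$|v_n+z|_p^p\to|E|_p^p+\rho^p$.

Now we compare $E_n$ with $v_n+z$. Since $q(v_n+z)\le R(v_n)=q(E_n)$,
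\[
R(v_n)\big(|E_n|_p^2-|v_n+z|_p^2\big)\le Q(z_n)-Q(z)\le o(1).
\]
Thus $\limsup|E_n|_p^p\le|E|_p^p+\rho^p$. On the other hand,
$(1-\chi_n)E_n\weakto E$ in $L^p$ by \eqref{eq:split}, so
$\liminf|(1-\chi_n)E_n|_p^p\ge|E|_p^p$. Subtracting, we obtain
\[
\limsup|\chi_nE_n|_p\le\rho .
\]
By \eqref{eq:T} and the H\"older inequality,
\[
\|h_n\|^2+o(1)=Q(Tv_n,h_n)
\le R(v_n)\big(|\chi_nE_n|_p|h_n|_p+|E_n|_p|(1-\chi_n)h_n|_p\big).
\]
Therefore
\begin{equation}\label{eq:final}
S_H\rho^2\le\limsup\|h_n\|^2\le s\rho^2 .
\end{equation}
As $s<S_H$, we get $\rho=0$ and $v_n\to v$. Then $Q(v)=1$, and $Tv=v$ by continuity.
\end{proof}

For $k\ge1$ we define
\[
s_k=\sup_g\ \inf\{R(v):\ v\in H^+\setminus\{0\},\ g(v)=0\},
\]
where $g$ runs over all odd continuous maps $H^+\setminus\{0\}\to\R^{k-1}$ and
$\R^0=\{0\}$. Then $s_1=\sigma_\la$, and appending a zero component to $g$ shows
that $s_k\le s_{k+1}$.

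\begin{Th}\label{th:maxmin}
For every $k\ge1$,
\begin{equation}\label{eq:upper}
s_k\le\kappa(\la+\la_{\nu+k-1}).
\end{equation}
If $s_k<S_H$, then $J_\la|_Y$ has $k$ distinct pairs of critical points in
$\cN_\la$, the first of which attains $c_\la$.
\end{Th}

\begin{proof}
By the Borsuk-Ulam theorem, an odd continuous map from the unit sphere of $\R^k$
into $\R^{k-1}$ has a zero. So every $g$ vanishes at some nonzero
$v\in\mathrm{span}\{e_\nu,\dots,e_{\nu+k-1}\}$. For all $E\in v+Z$ we have
$Q(E)\le(\la+\la_{\nu+k-1})|E|_2^2$, and \eqref{eq:upper} follows.

Let $s_k<S_H$. By \eqref{eq:dict} it suffices to find pairwise non-proportional
fixed points $v_1,\dots,v_k$ of $T$ with $R(v_i)=s_i$. Assume inductively that
$v_1,\dots,v_{k-1}$ have been found, and let $j\le k$ be the least index with
$s_j=s_k$. Choose odd continuous maps $g_n$ into $\R^{j-1}$ such that
$R>s_k-\frac1n$ on the zero set of $g_n$. The map
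\[
v\mapsto\big(g_n(Tv),\,Q(v,v_j),\dots,Q(v,v_{k-1})\big)\in\R^{k-1}
\]
is odd and continuous. So it has a zero $u_n$ with $R(u_n)<s_k+\frac1n$, and by
\eqref{eq:descent}
\[
s_k-\tfrac1n<R(Tu_n)\le R(u_n)<s_k+\tfrac1n .
\]
By Lemma \ref{lem:compact}, a subsequence of $u_n/Q(u_n)^{1/2}$ converges to a fixed
point $v_k$ with $R(v_k)=s_k$. It is $Q$-orthogonal to $v_j,\dots,v_{k-1}$, while
$R(v_i)<R(v_k)$ for $i<j$.
\end{proof}

\section{Problem \eqref{eq:main} and proofs}\label{sec:proofs}

We now let $\la$ vary and write $q_\la$, $R_\la$, $T_\la$. The spaces $H^+$ and $Z$
are the same for all $\la\in I_\nu$. For $\mu<\la$ in $I_\nu$,
\[
0<q_\la(E)-q_\mu(E)=(\la-\mu)|E|_2^2/|E|_p^2\le\kappa(\la-\mu).
\]
Since the supremum defining $R_\mu$ is attained, also
$0<R_\la-R_\mu\le\kappa(\la-\mu)$. Consequently
\begin{equation}\label{eq:mono}
0\le\sigma_\la-\sigma_\mu\le\kappa(\la-\mu),\qquad\text{and}\quad
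\sigma_\mu<\sigma_\la\ \text{ if $\sigma_\la$ is attained.}
\end{equation}
Moreover, by \eqref{eq:lower} and \eqref{eq:upper},
\begin{equation}\label{eq:bounds}
0<\sigma_\la\le\kappa(\la+\la_\nu)\quad\text{on }I_\nu,\qquad
S\le S_H\le\sigma_0\le\kappa\la_1 .
\end{equation}
In view of \eqref{eq:level} we may argue with $\sigma_\la$ instead of $c_\la$.

\subsection{The full space and proof of Theorem \ref{th:1}}

Take $(H,W)=(\cV,\cW)$. The positivity of $c_\la$ and part b) are contained in
\eqref{eq:mono} and \eqref{eq:bounds}. In a) we have $\sigma_\la<S\le\sigma_0$, and
Theorem \ref{th:maxmin} applies with $k=1$. If the set in c) has $m\ge1$ elements,
then they are $\nu,\dots,\nu+m-1$. So $s_m<S$ by \eqref{eq:upper}, and Theorem
\ref{th:maxmin} applies with $k=m$. \qed

\subsection{Cylindrical symmetry and proof of Theorem \ref{th:2}}

Take $(H,W)=(X^{cyl},\{0\})$ and again omit the superscript. Now $\dim Z<\infty$.
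For $\la=0$ we have $Z=\{0\}$, so $\sigma_0=S_H$.

By \eqref{eq:bounds}, $c_\la>0$ and $S/\kappa\le\la_\nu$. If
$0<\la+\la_\nu<S/\kappa$, then $\la\in I_j$ for some $j\le\nu$, and
$\sigma_\la\le\kappa(\la+\la_j)<S\le\sigma_0$. Hence
\[
\eps_\nu:=\max\{\eps\in(0,\la_\nu]:\ \sigma_\la<\sigma_0
\text{ for all }\la\in(-\la_\nu,-\la_\nu+\eps)\}\ \ge S/\kappa .
\]

a) Here $s_1=\sigma_\la<\sigma_0=S_H$, so Theorem \ref{th:maxmin} applies.

b) Assume \eqref{eq:comp} and $\la_*<-\la_{\nu-1}$. By continuity and the maximality
of $\eps_\nu$ we have $\sigma_{\la_*}=\sigma_0$. By \eqref{eq:comp} and
\eqref{eq:mono}, $\sigma_\la$ is then constant on $[\la_*,-\la_{\nu-1}]$ and is not
attained on $(\la_*,-\la_{\nu-1}]$.

For $\nu=1$, \eqref{eq:comp} follows from \eqref{eq:mono}. Let $p=6$ and let $\Om$
meet the axis, say $0\in\Om$. Extend $E\in H\setminus\{0\}$ by zero and put
$E_n(x)=n^{1/2}E(nx)$. For large $n$ we have $E_n\in H$, $\|E_n\|=\|E\|$ and
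$|E_n|_6=|E|_6$. Let $z_n$ minimize $|E_n+z|_6$ over $z\in Z$. The sequence $(z_n)$
is bounded in a finite-dimensional space, so its $L^6$-norm over $\frac1n\Om$ tends
to $0$. Hence $|E_n+z_n|_6\ge|E|_6-o(1)$, and in particular $E_n^+\ne0$ for large
$n$. Since $Q\le Q(E_n^+)\le\|E\|^2$ on $E_n+Z$,
\[
\sigma_\la\le R_\la(E_n^+)\le\|E\|^2/|E|_6^2+o(1).
\]
Letting $n\to\infty$ and taking the infimum over $E$, we get $\sigma_\la\le\sigma_0$.

c) Continuity and the limit follow from \eqref{eq:mono} and \eqref{eq:bounds}. If
$\mu<\mu'<\la\le\la_*$ are in $I_\nu$, then $\sigma_{\mu'}$ is attained by a), so
$\sigma_\mu<\sigma_{\mu'}\le\sigma_\la$.

d) If $m=\tilde m(\la)\ge1$, then $s_m<S\le S_H$ by \eqref{eq:upper}, and Theorem
\ref{th:maxmin} gives $m$ pairs of solutions.

Let $\mu_n$ and $E_n$ be as in the statement. Since $|E_n|_p^{p-2}=\sigma_{\mu_n}$
and $\|E_n\|^2=|E_n|_p^p-\mu_n|E_n|_2^2$, the sequence $(E_n)$ is bounded in $H$. As
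$R_{\mu_n}(E_n^+)=\sigma_{\mu_n}$, we have
\[
\sigma_{\mu_0}\le R_{\mu_0}(T_{\mu_0}E_n^+)\le R_{\mu_0}(E_n^+)
\le\sigma_{\mu_n}+\kappa|\mu_n-\mu_0|\to\sigma_{\mu_0}<S_H .
\]
Apply Lemma \ref{lem:compact}, with $\la=\mu_0$, to the normalized fields $E_n^+$.
Since $(E_n)$ is bounded and $\dim Z<\infty$, a subsequence of $(E_n)$ converges in
$H$, hence in $X$, to some $E_0$. Then $J_{\mu_0}'(E_0)=0$ and
$J_{\mu_0}(E_0)=c_{\mu_0}>0$. As $J_{\mu_0}\le0$ on $Z$, we get
$E_0\in\cN_{\mu_0}$, so $E_0$ is a symmetric ground state. A constant sequence
$(\mu_n)$ gives the last assertion. \qed

\section{Cylindrically symmetric media away from the axis}\label{sec:example}

It remains to justify Remark \ref{rem:correction}. The zero extension of
$E\in X^{cyl}$ is divergence-free in $\R^3$ and has its curl in $L^2$. By the Fourier
transform, $E\in H_0^1(\Om,\R^3)$ and $|\nabla E|_2=\|E\|$.

\begin{Rem}\label{rem:compact}
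If $p<6$, or if $\Om$ does not meet the axis, then $c_\la^{cyl}$ is attained for
every $\la\le0$. Indeed, suppose that $X^{cyl}\subset L^p$ is compact. Then $\rho=0$
in \eqref{eq:final}, so Lemma \ref{lem:compact} and Theorem \ref{th:maxmin} hold at
all levels. For $p<6$ compactness is Rellich's theorem. If $\overline\Om$ misses the
axis, it is Rellich's theorem in the two variables $(r,x_3)$.

Finally, if $\partial\Om$ contains a point $x_0$ of the axis, then $\Om$ meets the
axis too. For, by the Lipschitz property, there is $d\in\R^3$ with $x+td\in\Om$ for
all $x\in\overline\Om$ near $x_0$ and all small $t>0$. By symmetry the same holds
for $d'=(-d_1,-d_2,d_3)$, and $x_0+t(d+d')\in\Om$ lies on the axis.
\end{Rem}

\begin{Prop}\label{prop:example}
Let $\Om=\{x\in\R^3:\ 1<r<1+\pi,\ 0<x_3<\pi\}$ and $2<p\le6$. Then $(V)$ holds and
$\sup_{\la\le0}c_\la^{cyl}=\infty$. In particular, \eqref{eq:comp} fails for
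some $\nu$.
\end{Prop}

\begin{proof}
Reflect $v\in\cV$ across the planes $x_3=0$ and $x_3=\pi$, with $v_1,v_2$ odd and
$v_3$ even. The result is divergence-free and has zero tangential trace in the
longer hollow cylinder. Multiply it by a smooth cut-off function of $x_3$ equal to
$1$ on $[0,\pi]$ and supported in $(-1,\pi+1)$. We obtain a field in
$H_0(\curl;\Om')$ with divergence in $L^2$, for a smooth bounded domain
$\Om'\supset\Om$. The space of such fields embeds continuously into
$H^1(\Om',\R^3)$ by \cite[Theorem 2.12]{ABDG}. This proves $(V)$.

Let $D=(1,1+\pi)\times(0,\pi)$. The elements of $X^{cyl}$ are the fields
$E=(2\pi r^3)^{-1/2}\psi(r,x_3)(-x_2,x_1,0)$ with $\psi\in H_0^1(D)$, and
\[
|E|_2^2=\int_D\psi^2\,dr\,dx_3,\qquad
\|E\|^2=\int_D\Big(|\nabla\psi|^2+\frac{3\psi^2}{4r^2}\Big)\,dr\,dx_3 .
\]
Let $n_1\le n_2\le\dots$ be the Dirichlet eigenvalues of $D$, that is, the integers
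$i^2+j^2$ with $i,j\ge1$. Then $k\le n_k\le\la_k^{cyl}\le n_k+\frac34$. The
eigenfunctions $\psi$ can be taken of the form $\phi_i(r)\sin(jx_3)$, and the
normalized Dirichlet eigenfunctions $\phi_i$ of a regular Sturm-Liouville problem
are uniformly bounded \cite[Chapter V, \S11]{CH}. So we may assume that
$\sup_k|e_k|_\infty<\infty$. Riesz-Thorin interpolation between
$\ell^1\to L^\infty$ and $\ell^2\to L^2$ gives
\begin{equation}\label{eq:HY}
\Big|\sum_ka_ke_k\Big|_p\le C\Big(\sum_k|a_k|^{p'}\Big)^{1/p'},\qquad p'=\frac p{p-1}.
\end{equation}

Let $\Lambda$ be a positive integer different from all $n_k$, and put
\[
\gamma=\frac p{p-2}>1,\qquad
\Phi(\Lambda)=\sum_{k:\,n_k>\Lambda}(n_k-\Lambda)^{-\gamma}.
\]
For $\la=-\Lambda$, each $v\in H^+$ has the form $\sum_{n_k>\Lambda}a_ke_k$, and
$Q(v)\ge\sum_{n_k>\Lambda}(n_k-\Lambda)a_k^2$. Since
$\frac1{p'}=\frac12+\frac1{2\gamma}$, \eqref{eq:HY} and the H\"older inequality yield
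$|v|_p^2\le C^2\Phi(\Lambda)^{1/\gamma}Q(v)$. Hence
\[
\sigma_{-\Lambda}\ge C^{-2}\Phi(\Lambda)^{-1/\gamma},
\]
and it suffices to make $\Phi(\Lambda)$ arbitrarily small.

Fix an integer $N\ge1$. The sums of two squares have density zero \cite{Landau}. So
for large $L$, at least $L/2$ integers $\Lambda\in[1,L]$ are such that
$[\Lambda,\Lambda+N]$ contains no $n_k$. We average $\Phi$ over these $\Lambda$. Each
index $k\le2L$ contributes at most $\frac2L\sum_{j>N}j^{-\gamma}$, while
$n_k-\Lambda\ge k/2$ for $k>2L$. Thus the average is at most
\[
4\sum_{j>N}j^{-\gamma}+\sum_{k>2L}(k/2)^{-\gamma},
\]
which is as small as we wish if first $N$ and then $L$ are taken large.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABDG} C. Amrouche, C. Bernardi, M. Dauge, V. Girault:
{\em Vector potentials in three-dimensional non-smooth domains},
Math. Methods Appl. Sci. {\bf 21} (1998), 823--864.

\bibitem{ABDF} A. Azzollini, V. Benci, T. D'Aprile, D. Fortunato:
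{\em Existence of static solutions of the semilinear Maxwell equations},
Ric. Mat. {\bf 55} (2006), 283--297.

\bibitem{BM1} T. Bartsch, J. Mederski:
{\em Ground and bound state solutions of semilinear time-harmonic Maxwell equations
in a bounded domain}, Arch. Ration. Mech. Anal. {\bf 215} (2015), 283--306.

\bibitem{BM2} T. Bartsch, J. Mederski:
{\em Nonlinear time-harmonic Maxwell equations in an anisotropic bounded medium},
J. Funct. Anal. {\bf 272} (2017), 4304--4333.

\bibitem{BL} H. Brezis, E. Lieb:
{\em A relation between pointwise convergence of functions and convergence of
functionals}, Proc. Amer. Math. Soc. {\bf 88} (1983), 486--490.

\bibitem{BN} H. Brezis, L. Nirenberg:
{\em Positive solutions of nonlinear elliptic equations involving critical Sobolev
exponents}, Comm. Pure Appl. Math. {\bf 36} (1983), 437--477.

\bibitem{CFS} G. Cerami, D. Fortunato, M. Struwe:
{\em Bifurcation and multiplicity results for nonlinear elliptic problems involving
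critical Sobolev exponents}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 1}
(1984), 341--350.

\bibitem{CPS} M. Clapp, A. Pistoia, A. Szulkin:
{\em Ground states of critical and supercritical problems of Brezis-Nirenberg type},
arXiv:1501.01519.

\bibitem{C1} C. V. Coffman:
{\em A minimum-maximum principle for a class of non-linear integral equations},
J. Analyse Math. {\bf 22} (1969), 391--419.

\bibitem{C2} C. V. Coffman:
{\em Spectral theory of monotone Hammerstein operators},
Pacific J. Math. {\bf 36} (1971), 303--322.

\bibitem{CH} R. Courant, D. Hilbert:
{\em Methods of Mathematical Physics, Vol. I}, Interscience, 1953.

\bibitem{KH} A. Kirsch, F. Hettlich:
{\em The Mathematical Theory of Time-Harmonic Maxwell's Equations}, Springer, 2015.

\bibitem{Landau} E. Landau:
{\em \"Uber die Einteilung der positiven ganzen Zahlen in vier Klassen nach der
Mindestzahl der zu ihrer additiven Zusammensetzung erforderlichen Quadrate},
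Arch. Math. Phys. (3) {\bf 13} (1908), 305--312.

\bibitem{Mandel} R. Mandel:
{\em Dual variational methods for time-harmonic nonlinear Maxwell's equations},
arXiv:2505.00992.

\bibitem{M} J. Mederski:
{\em The Brezis-Nirenberg problem for the curl-curl operator},
J. Funct. Anal. {\bf 274} (2018), 1345--1380; theorem numbers refer to
arXiv:1609.03989.

\bibitem{M2} J. Mederski:
{\em Critical curl extremals and the hyperbolic plane}, arXiv:2610.41804.

\bibitem{MS1} J. Mederski, A. Szulkin:
{\em A Sobolev-type inequality for the curl operator and ground states for the
curl-curl equation with critical Sobolev exponent},
Arch. Ration. Mech. Anal. {\bf 241} (2021), 1815--1842.

\bibitem{MS2} J. Mederski, A. Szulkin:
{\em Optimizers in Sobolev-curl inequalities}, arXiv:2511.01432.

\bibitem{Pankov} A. Pankov:
{\em Periodic nonlinear Schr\"odinger equation with application to photonic
crystals}, Milan J. Math. {\bf 73} (2005), 259--287.

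\bibitem{SX} Y. Sire, T. Xu:
{\em On the B\"ar-Hijazi-Lott invariant for the Dirac operator and a spinorial proof
of the Yamabe problem}, arXiv:2112.03640.

\bibitem{SzW} A. Szulkin, T. Weth:
{\em Ground state solutions for some indefinite variational problems},
J. Funct. Anal. {\bf 257} (2009), 3802--3822.

\end{thebibliography}

\end{document}
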